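\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}

\begin{document}

\title[Exponential Merging of Vorticity Level Sets]
{A Short Proof of Exponential Merging of Vorticity Level Sets for the 2D Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Zlato\v s that two vorticity level sets of a smooth 2D Euler flow on a disc can merge along a segment at any prescribed exponential rate.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

This note concerns the speed at which the gap between two level sets of the vorticity of a planar ideal fluid can close along a whole curve. Zlato\v s \cite{Zla} proved that on a disc every exponential rate can be achieved, and our purpose is to give a simpler proof of his theorem.

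On a smooth, bounded, simply connected domain $D\subseteq\bbR^2$, the Euler equations for the velocity $u$ and the vorticity $\omega=-\nabla\times u$ (we keep the sign convention of \cite{Zla}) read
\begin{equation} \label{1.1}
\omega_t+u\cdot\nabla\omega=0, \qquad \omega(\cdot,0)=\omega_0.
\end{equation}
Here $u=\nabla^\perp(-\Delta_D)^{-1}\omega$, where $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and $\Delta_D$ is the Dirichlet Laplacian. In particular, $u$ is divergence free and tangent to $\partial D$.

Global regularity for \eqref{1.1} goes back to Wolibner \cite{Wol} and H\"older \cite{Hol}, and the vorticity gradient grows at most double-exponentially in time. Denisov \cite{Den} obtained superlinear growth on the torus by following the area that drains from a neighborhood of a hyperbolic stagnation point. Kiselev and \v Sver\'ak \cite{KS} then showed that double-exponential growth does occur at a boundary point of a disc. Such growth has since been obtained on other symmetric domains by Xu \cite{Xu}, on the half-plane by Zlato\v s \cite{Zla2}, and on the plane in a recent preprint of Chen and Zhang \cite{CZ}.

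Growth of the gradient only requires two level sets to come close near one point. For collapse along a curve, C\'ordoba and Fefferman \cite{CF} bounded the distance between level sets from below under a uniformity assumption. In the opposite direction, Theorem \ref{T.1.1} below shows that the solutions from \cite{KS} can produce exponentially fast merging along a fixed segment of their symmetry axis.

From now on $D:=B_1(e_2)$ with $e_2=(0,1)$, so that $0\in\partial D$, and $D^+:=\{x\in D \,:\, x_1>0\}$. With $y^*:=e_2+(y-e_2)|y-e_2|^{-2}$ and $(a_1,a_2)^\perp:=(-a_2,a_1)$, the velocity is
\begin{equation} \label{1.2}
u(x,t)=-\frac1{2\pi}\int_D\left[\frac{(x-y)^\perp}{|x-y|^2}-\frac{(x-y^*)^\perp}{|x-y^*|^2}\right]\omega(y,t)\,dy.
\end{equation}
(Dropping the factor $\frac1{2\pi}$ only rescales time, which does not affect the theorem.)

\begin{theorem}[Zlato\v s \cite{Zla}] \label{T.1.1}
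Let $A\ge1$. There exist $\delta>0$ and $\omega_0\in C^\infty(\overline D)$ with $\|\omega_0\|_{L^\infty}=1$ for which the solution of \eqref{1.1}--\eqref{1.2} has the following two properties at every time $t\ge0$. First, $\omega(0,\beta,t)=0$ for all $\beta\in(0,\delta)$. Second, some function $\alpha_t:(0,\delta)\to(0,e^{-At})$ satisfies
\[
\big|\{\beta\in(0,\delta)\,:\,\omega(\alpha_t(\beta),\beta,t)=1\}\big|\ge\delta-2e^{-At}.
\]
\end{theorem}

The proof in \cite{Zla} starts from the key lemma of \cite{KS}, which estimates the ratios $u_j/x_j$ in sectors, and from the double-exponential contraction that this lemma yields. It then follows the four sides of a small region released at an intermediate time, matches that time to $t$, and treats short times separately.

We need none of these steps. Our only estimate says that near the origin, $u$ is a large multiple of $(-x_1,x_2)$ up to an error $O(|x|)$. We join the horizontal segments on which the theorem fails to the vertical axis, and so obtain a connected set. Connectedness forces this set to have stayed in the square $[0,\delta]^2$ during all of $[0,t]$. But a particle that does so must be exponentially close to the diagonal at time $t/2$, so the set has exponentially small area. This argument does not address the conditional super-exponential rates in \cite[Section 4]{Zla}.

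Several ingredients come from earlier work. The odd symmetry, and the production of a large strain by making $\{\omega<1\}\cap D^+$ small, are from \cite{KS}. Lemma \ref{L.2.1} is a cruder relative of the key lemma there, and expansions of this kind in the plane appear in the works of Elgindi \cite{Elg} and Elgindi and Jeong \cite{EJ}. The idea of bounding the area of the fluid that remains in the square, and then slicing it horizontally, is from \cite{Zla} (see also \cite{Den}). Our use of the sides of the square is in the spirit of Wa\.zewski's principle \cite{Waz}. The simplification comes from combining connectedness with the bound at time $t/2$, which makes the crude estimate sufficient.

Section \ref{S2} contains the velocity estimate and the choice of $\delta$ and $\omega_0$, and Section \ref{S3} the proof of Theorem \ref{T.1.1}.

\section{Some Estimates on the Velocity} \label{S2}

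The only result we quote is classical well-posedness (see \cite{Kato,MP}). For $\omega_0\in C^\infty(\overline D)$, the problem \eqref{1.1}--\eqref{1.2} has a unique global classical solution. The flow maps $\Phi_t$ of $u$ are area-preserving diffeomorphisms of $\overline D$, and $\omega(\Phi_t(x),t)=\omega_0(x)$.

We will take $\omega_0$ odd in $x_1$. By uniqueness, $\omega(\cdot,t)$ is then odd in $x_1$, and hence so is $u_1(\cdot,t)$. Thus $\omega$ and $u_1$ vanish on the vertical axis, and the flow preserves $D^+$ and its closure. Since $u$ is tangent to $\partial D$, we also have $u(0,t)=0$.

\begin{lemma} \label{L.2.1}
If $\omega(\cdot,t)$ is odd in $x_1$ and $|\omega|\le1$, then for all $x\in\overline D\setminus\{0\}$ we have
\begin{equation} \label{2.1}
\big|u(x,t)-\lambda(x,t)\,(-x_1,x_2)\big|\le8|x|,
\end{equation}
where
\[
\lambda(x,t):=\int_{D^+\setminus B_{2|x|}(0)}K(y)\,\omega(y,t)\,dy
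\qquad\text{and}\qquad
K(y):=\frac2\pi\,\frac{y_1(2y_2-|y|^2)}{|y|^4}.
\]
\end{lemma}

\begin{proof}
Identify $\bbR^2$ with $\bbC$, write a bar for complex conjugation, and let $r:=|x|$. Then \eqref{1.2} becomes
\begin{equation} \label{2.2}
\overline{u(x,t)}=\frac i{2\pi}\int_D\left[\frac1{x-y}-\frac1{x-y^*}\right]\omega(y,t)\,dy.
\end{equation}
For $z\in\overline D$ and $y\in D\setminus\{i\}$ we have $|z-y^*|\ge|z-y|$, because
\[
|y-i|^2|z-y^*|^2-|z-y|^2=(1-|z-i|^2)(1-|y-i|^2)\ge0.
\]
So $|x-y^*|\ge|x-y|$ and $|y^*|\ge|y|$. In particular, the region $|y|<2r$ contributes to \eqref{2.2} at most $\frac1\pi\int_{B_{3r}(x)}|x-y|^{-1}dy=6r$ in absolute value.

In the region $|y|\ge2r$ we use the identity
\[
\frac1{x-w}=-\frac1w-\frac x{w^2}+\frac{x^2}{w^2(x-w)}
\]
with $w=y$ and $w=y^*$. In both cases the last term has modulus at most $2r^2|y|^{-3}$, so these two terms together contribute at most $\frac1{2\pi}\int_{|y|\ge2r}4r^2|y|^{-3}dy=2r$. Since $1/y^*=1/\bar y-i$, the remaining part of the bracket in \eqref{2.2} is
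\[
\left(\frac1{y^*}-\frac1y\right)\left(1+\frac x{y^*}+\frac xy\right)
=i\,\frac{2y_2-|y|^2}{|y|^2}\left(1-ix+\frac{2y_1}{|y|^2}\,x\right).
\]
As $\omega$ is odd in $y_1$, only the term with the factor $y_1$ survives integration over $D\setminus B_{2r}(0)$, and it contributes exactly $-\lambda(x,t)x$. Hence $|\overline{u(x,t)}+\lambda(x,t)x|\le8r$, which is \eqref{2.1}.
\end{proof}

We now choose the initial data. Since $D=\{|y|^2<2y_2\}$, we have $0<K(y)\le|y|^{-2}$ on $D^+$. Also, $K(y)\ge\frac1{2\pi}|y|^{-2}$ on the sector $\{0<|y|<\frac12,\ \frac\pi6<\arg y<\frac\pi3\}\subseteq D^+$, so $\int_{D^+}K\,dy=\infty$. Given $A\ge1$, we can therefore fix $\delta\in(0,\frac12)$ such that
\[
\int_{D^+\setminus B_{3\delta}(0)}K(y)\,dy\ge4A+13.
\]
Take an odd non-decreasing $f\in C^\infty(\bbR)$ with $f=1$ on $[1,\infty)$, and let
\[
\omega_0(x):=f(x_1/\delta^2) \qquad\text{and}\qquad S:=\overline D\cap[0,\delta]^2.
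\]

At each time we have $0\le\omega\le1$ on $D^+$, and $\omega=1$ there outside a set of area at most $2\delta^2$. For $x\in S\setminus\{0\}$ we have $2|x|\le3\delta$, and so
\[
\lambda(x,t)\ge\int_{D^+\setminus B_{3\delta}(0)}K(y)\,dy-\frac{2\delta^2}{(3\delta)^2}\ge4A+12.
\]
Since $8\sqrt2<12$, it follows from \eqref{2.1} and $u(0,t)=0$ that for all $x\in S$ and $t\ge0$,
\begin{equation} \label{2.3}
u_1(x,t)<0\ \text{ if } x_1=\delta, \qquad\qquad u_2(x,t)>0\ \text{ if } x_2=\delta,
\end{equation}
and
\begin{equation} \label{2.4}
u_2(x,t)-u_1(x,t)\ge(4A+12)(x_1+x_2)-12|x|\ge4A\,|x_2-x_1|.
\end{equation}

\section{Proof of Theorem \ref{T.1.1}} \label{S3}

Let $\delta$ and $\omega_0$ be as above. The first claim holds because $\omega$ is odd in $x_1$. For the second, fix $t\ge0$, let $\ell:=e^{-At}$, and consider the set of bad heights
\[
B:=\{\beta\in(\ell,\delta)\,:\,\omega(\alpha,\beta,t)\ne1\text{ for all }\alpha\in(0,\ell)\}.
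\]
The points $(\alpha,\beta)$ here lie in $D$ because $0<\alpha<\beta<1$, and $B$ is Borel because its complement in $(\ell,\delta)$ is a projection of a $\sigma$-compact set.

It suffices to show that $|B|\le\ell$. Indeed, the set $(\ell,\delta)\setminus B$ then has measure at least $\delta-2\ell$, and for each $\beta$ in it we can pick $\alpha_t(\beta)\in(0,\ell)$ with $\omega(\alpha_t(\beta),\beta,t)=1$. For the other $\beta\in(0,\delta)$ we let $\alpha_t(\beta):=\frac12\min\{\beta,\ell\}$.

Consider the comb
\[
E:=\big(\{0\}\times[0,\delta)\big)\cup\big((0,\ell)\times B\big)\subseteq S\cap[0,\delta)^2.
\]
It is connected, contains the origin, has area $\ell|B|$, and $\omega(\cdot,t)\ne1$ on it. For $x\in E$ and $s\in[0,t]$, let $X(s,x):=\Phi_s(\Phi_t^{-1}(x))\in\overline{D^+}$ be the position at time $s$ of the particle that reaches $x$ at time $t$.

\smallskip
{\it Step 1: $X(s,x)\in S$ for all $x\in E$ and $s\in[0,t]$.}
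The function
\[
M(x):=\max_{s\in[0,t]}\max\{X_1(s,x),X_2(s,x)\}
\]
is continuous on the connected set $E$, and $M(0)=0$. By the intermediate value theorem, it is enough to show that $M$ omits the value $\delta$.

Suppose that $M(x)=\delta$ for some $x\in E$. Then $X(\cdot,x)$ stays in $S$, and one of its coordinates $X_j(\cdot,x)$ attains its maximum $\delta$ at some $s\in[0,t]$. We have $s<t$ because $x\in[0,\delta)^2$. Hence $\partial_sX_j(s,x)\le0$, with equality if $s>0$. By \eqref{2.3}, this is only possible when $j=1$ and $s=0$. But then
\[
\omega(x,t)=\omega_0(X(0,x))=f(1/\delta)=1,
\]
which contradicts $x\in E$.

\smallskip
{\it Step 2: $|E|\le\ell^2$.}
Fix $x\in E$ and let $g(s):=X_2(s,x)-X_1(s,x)$. Step 1 and \eqref{2.4} give $|g|\le\delta$ and $g'\ge4A|g|$ on $[0,t]$. Both $e^{4As}g(s)$ and $e^{-4As}g(s)$ are therefore non-decreasing, so
\[
-\delta\ell^2\le e^{-2At}g(0)\le g(t/2)\le e^{-2At}g(t)\le\delta\ell^2.
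\]
Thus the area-preserving map $X(t/2,\cdot)$ sends $E$ into the strip
\[
\{y\in[0,\delta]^2\,:\,|y_2-y_1|\le\delta\ell^2\},
\]
whose area is at most $2\delta^2\ell^2\le\ell^2$.

\smallskip
Since $|E|=\ell|B|$, we obtain $|B|\le\ell$, and the proof is complete. \qed

\end{document}
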